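\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sub-Gaussian heat kernel estimates with the exact exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided heat kernel estimates, with the same exponential factor on both sides, on every real tree carrying a doubling measure. They rest on a saddle point formula whose error bound does not depend on the tree or on the measure. On an arbitrary space with sub-Gaussian bounds we show that an analogous expression, built from the resolvent kernel, dominates the heat kernel off the diagonal and is attained for a positive proportion of times. We characterize the spaces on which it is attained at all times, and we show that this may fail in the presence of loops. In particular, we determine the heat kernel of the Vicsek set up to multiplicative constants.
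\end{abstract}

\maketitle

\section{Introduction}

Two-sided bounds for heat kernels go back to Aronson \cite{Ar}, who treated uniformly elliptic operators, and to Li and Yau \cite{LY}, who treated manifolds of nonnegative Ricci curvature. Barlow and Perkins \cite{BP} found their analogue on the Sierpi\'nski gasket. Their work was followed by results for carpets \cite{BB}, nested fractals \cite{Ba}, and trees and other resistance spaces \cite{Cr, Ki2, Ku2}. The typical outcome is the \emph{sub-Gaussian estimate}
\begin{equation}\label{eq:HK}
	\frac{c_1}{V(x,t^{1/\beta})}\, e^{-c_2 N} \le p_t(x,y) \le \frac{c_3}{V(x,t^{1/\beta})}\, e^{-c_4 N},
	\qquad N=\bigg(\frac{\rho(x,y)^\beta}{t}\bigg)^{\frac1{\beta-1}},
\end{equation}
where $\rho$ is the metric, $V(x,r)$ is the volume of a ball, and $\beta\ge2$ is the walk dimension. Since $c_2\ne c_4$, the two sides differ by a factor exponential in $N$. Far from the diagonal, \eqref{eq:HK} therefore gives only the order of magnitude of $\log p_t(x,y)$.

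This article is concerned with the problem of closing that gap, that is, of finding the true exponential factor together with the power of $N$ in front of it. Estimates with the same exponential factor on both sides are called \emph{genuinely sharp} by Nowak, Sj\"ogren and Szarek \cite{NSS}, who point out how rare they are. They are known for hyperbolic spaces \cite{DM}, for compact symmetric spaces of rank one and Jacobi operators \cite{NSS}, and for Bessel operators \cite{MSZ}. Each of these proofs depends on the special structure of the operator. For $\beta=2$ there are also general results of lower precision, namely Varadhan's logarithmic asymptotics (see \cite{HR}, and \cite{WYZ} for random environments on the line) and Sikora's upper bound \cite{Si}. On the line, Nadin \cite{Na} obtained refined Gaussian bounds for bounded measurable coefficients in terms of generalized principal eigenfunctions. For $\beta>2$ much less is available. Kumagai \cite{Ku1} found the leading term of $\log p_t(x,y)$ on certain nested fractals. He showed that on the gasket it oscillates, so that one cannot take $c_2=c_4$; see also \cite{BK}. We know of no published genuinely sharp estimate with $\beta>2$.

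We solve the problem for all real trees with a doubling measure, and we determine how much of the solution survives on a general space satisfying \eqref{eq:HK}. We assume neither self-similarity nor smoothness. The results are expressed through the resolvent kernel
\[
	G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p_t(x,y)\dd t, \qquad \lambda>0.
\]
On a tree only its diagonal is needed. Integrating with respect to length along the arc from $x$ to $y$, we put
\begin{equation}\label{eq:dI}
	d_\lambda(x,y)=\frac12\int_{[x,y]}\frac{\mathrm{d}z}{G_\lambda(z,z)},
	\qquad
	I_t(x,y)=\sup_{\lambda>0}\big(d_\lambda(x,y)-\lambda t\big).
\end{equation}
Our principal results on trees are Theorem \ref{thm:asym}, an asymptotic formula which needs no regularity of the measure, and Theorem \ref{thm:tree}, which covers doubling measures. The latter has the following special case.

\begin{maintheorem}\label{thm:A}
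Let $(M,\rho,m)$ be a measured real tree with $V(x,r)\approx r^\alpha$ for $0<r\le\diam M$, and let $\beta=\alpha+1$. Then for all $x,y\in M$ and $0<t<m(M)\diam M$,
\[
	p_t(x,y)\approx t^{-\alpha/\beta}\,(1+N)^{\frac\alpha\beta-\frac12}\,e^{-I_t(x,y)}.
\]
\end{maintheorem}

On the Vicsek set, $I_t(x,y)$ may be replaced by $N F(t/\rho(x,y))$ with a multiplicatively periodic function $F$, see Theorem \ref{thm:vicsek}. On a general space the role of the right-hand side is played by
\[
	S_t(x,y)=\frac{\sqrt N}{t}\,\inf_{\lambda>0}e^{\lambda t}G_\lambda(x,y).
\]
The next theorem collects Theorems \ref{thm:upper}, \ref{thm:proportion}, \ref{thm:criterion} and \ref{thm:loops}. It applies, for example, to unbounded Sierpi\'nski carpets and to uniformly elliptic divergence form operators with measurable coefficients in $\RR^n$. Sub-Gaussian spaces are defined in Section \ref{sec:prelim}.

\begin{maintheorem}\label{thm:B}
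On every sub-Gaussian space there are $\delta,C>0$ with the following properties, where $x\neq y$ and $\rho=\rho(x,y)$.
\begin{enumerate}
	\item[(i)] $p_t(x,y)\le CS_t(x,y)$ for all $t\le\delta\rho^\beta$.
	\item[(ii)] For each $s\le\delta\rho^\beta$, the set of $t\in[s/C,s]$ for which $p_t(x,y)\ge C^{-1}S_t(x,y)$ has Lebesgue measure at least $s/C$.
	\item[(iii)] There is $\delta'>0$ such that $p_t(x,y)\approx S_t(x,y)$ uniformly in $x$, $y$ and $t\le\delta'\rho^\beta$, if and only if there is $A>0$ such that
	\begin{equation}\label{eq:var}
		\lambda^2\,\partial_\lambda^2\log G_\lambda(x,y)\le A\rho\lambda^{1/\beta}
		\qquad\text{whenever}\quad \rho\lambda^{1/\beta}\ge A.
	\end{equation}
\end{enumerate}
Condition \eqref{eq:var} holds on the unbounded trees of Theorem \ref{thm:A}. It fails on a metric graph satisfying \eqref{eq:HK} with $\beta=2$.
\end{maintheorem}

We do not know whether \eqref{eq:var} holds on the Sierpi\'nski carpet.

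Let us say where the ingredients come from. Saddle point approximation of densities is due to Daniels \cite{Da}. In Section \ref{sec:asym} we follow the scheme used by Grzywny, Le\.zaj and Trojan \cite{GLT} for subordinators. There, a bound on the real part of the holomorphic extension of the Laplace exponent makes the approximation uniform, and the error is governed by the normalized second derivative. Their bound requires a scaling condition, which a general tree does not provide. We use the Pick property of the exponent and a sectorial contour instead; contours of this kind appear in a related setting in \cite{AST}. For hitting times on the line the Pick property is classical, see \cite{Ya}. We obtain it by extending to trees a formula of Davies and Harrell \cite{DH} for Green functions on an interval. In Section \ref{sec:est} the contour is replaced by the extraction of a Bernoulli part, a device from the theory of local limit theorems \cite{Mc}.

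Section \ref{sec:prelim} fixes the setting and describes the resolvent on a tree. The asymptotic formula is proved in Section \ref{sec:asym}. Section \ref{sec:est} contains the upper and lower estimates on general spaces, followed by the two-sided estimates on trees. In Section \ref{sec:appl} we treat the Vicsek set and the example with loops.

\subsection*{Notation}
The letters $c,C$ stand for positive constants whose values may differ between occurrences. Unless stated otherwise, they depend only on the constants in the hypotheses. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. A prime on a function of $\lambda$ denotes the derivative in $\lambda$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\rho)$ is a geodesic metric space with more than one point, whose closed balls are compact, and $m$ is a Radon measure of full support. We denote the open ball by $B(x,r)$ and its measure by $V(x,r)$. The measure is \emph{doubling} if $V(x,2r)\lesssim V(x,r)$. Since $M$ is connected, there are then $0<\nu_1\le\nu_2$ such that
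\begin{equation}\label{eq:doubling}
	(R/r)^{\nu_1}\lesssim \frac{V(x,R)}{V(x,r)}\lesssim (R/r)^{\nu_2},\qquad 0<r\le R\le\diam M.
\end{equation}

By a \emph{sub-Gaussian space} we mean an unbounded space $M$ with a doubling measure $m$ and a conservative $m$-symmetric diffusion $X$, defined for every starting point, whose transition density is jointly continuous and satisfies \eqref{eq:HK} for all $t,x,y$.

Let $B$ be a ball. A bounded Borel function $u$ on $\RR\times\overline B$ is \emph{caloric} if $u(s,z)=\EE_z u(s-\tau,X_\tau)$ for all $s\in\RR$, all $z\in B$, and all bounded stopping times $\tau$ not exceeding the exit time from $B$. On a sub-Gaussian space, nonnegative caloric functions are continuous in $\RR\times B$ and satisfy the parabolic Harnack inequality, see \cite[Theorems 3.1 and 3.2]{BGK}. We need only the following consequence, obtained by applying that inequality a bounded number of times. There is $c_H\in(0,1]$ such that each nonnegative function $u$ caloric in $\RR\times B(z,r)$ satisfies
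\begin{equation}\label{eq:harnack}
	u(t+s,z)\ge c_H\,u(t,z),\qquad t\in\RR,\quad r^\beta\le s\le 2r^\beta.
\end{equation}

\subsection{Stieltjes and Pick functions}
We refer to \cite[Chapters 6 and 7]{SSV} for the facts below. Let $\calP$ be the convex cone of functions which are holomorphic on $\CC\setminus(-\infty,0]$, are real on $(0,\infty)$, and have nonnegative imaginary part in the upper half-plane. By Nevanlinna's theorem, each $\Psi\in\calP$ can be written as
\begin{equation}\label{eq:pick}
	\Psi(\zeta)=b_0+b\zeta+\int_{[0,\infty)}\Big(\frac1{1+s}-\frac1{\zeta+s}\Big)\,\xi(\mathrm{d}s),
\end{equation}
where $b_0\in\RR$, $b\ge0$, and $\xi$ is a positive measure integrating $(1+s)^{-2}$. In particular, $\Psi'$ is completely monotone, so $e^{-\Psi}$ is the Laplace transform of a positive measure on $[0,\infty)$.

A \emph{Stieltjes function} is a nonzero function $g(\zeta)=b+\int_{[0,\infty)}(\zeta+s)^{-1}\sigma(\mathrm{d}s)$ with $b\ge0$ and $\sigma\ge0$. Equivalently, $g>0$ on $(0,\infty)$ and $-g\in\calP$. Hence $\sqrt g$ is again a Stieltjes function, and both $1/g$ and $-\log g$ belong to $\calP$. For $\lambda>0$, the function $\mu\mapsto g(\lambda+\mu)/g(\lambda)$ is the Laplace transform of a mixture of exponential laws with rates in $[\lambda,\infty]$. Bounding the mean and the second moment of this mixture gives
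\begin{equation}\label{eq:logg}
	0\le-\lambda(\log g)'(\lambda)\le1,\qquad 0\le\lambda^2(\log g)''(\lambda)\le2.
\end{equation}

\subsection{Real trees}\label{sec:trees}
The space $M$ is a \emph{real tree} if any two points $x,y$ are joined by exactly one arc, denoted by $[x,y]$. For a continuous function $f$ which is absolutely continuous on arcs we set
\[
	\calE(f)=\int_M|\nabla f|^2\dd z,\qquad \calE_\lambda(f)=\calE(f)+\lambda\int_M f^2\dd m,
\]
where $\mathrm{d}z$ is the length measure and $|\nabla f|$ is the modulus of the derivative along arcs. Let $\calF$ be the $\calE_1$-closure of the set of compactly supported functions of finite energy. This is the Dirichlet form of the Brownian motion on $(M,\rho,m)$, see \cite{AEW, Ki1}, and $p_t(x,y)$ denotes its heat kernel. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
	|f(x)-f(y)|^2\le\rho(x,y)\,\calE(f).
\end{equation}
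Averaging over $y\in B(x,r)$ yields
\begin{equation}\label{eq:sobolev}
	f(x)^2\le2\Big(r+\frac1{\lambda V(x,r)}\Big)\calE_\lambda(f).
\end{equation}
Thus $(\calF,\calE_\lambda)$ is a Hilbert space of continuous functions, and $G_\lambda$ is its reproducing kernel. In particular,
\begin{equation}\label{eq:min}
	1/G_\lambda(z,z)=\min\{\calE_\lambda(f)\colon f\in\calF,\ f(z)=1\}.
\end{equation}

\begin{lemma}\label{lem:cutoff}
For $z\in M$ and $r>0$ there is $\chi\in\calF$ with $0\le\chi\le1$ which vanishes outside $B(z,r)$ and satisfies $\chi\ge1-2\rho(z,\cdot)/r$. If $m$ is doubling, then $\calE(\chi)\lesssim1/r$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of midpoints of the arcs $[z,v]$ of length $r$. For each midpoint choose one such $v$. The chosen points are at mutual distances at least $r$, so $Z$ is finite, and $\#Z\lesssim1$ if $m$ is doubling. Let $\pi$ be the nearest point projection onto the union of $\{z\}$ and the arcs joining $z$ to $Z$. The function $\chi=1-2\rho(z,\pi(\cdot))/r$ has the required properties, and $\calE(\chi)\le2\,\#Z/r$.
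\end{proof}

\begin{lemma}\label{lem:spectral}
There are signed measures $\sigma_{xy}$ on $[0,\infty)$, with $\sigma_{xx}\ge0$ and $\int(1+s)^{-1}|\sigma_{xy}|(\mathrm{d}s)<\infty$, such that
\[
	G_\zeta(x,y)=\int\frac{\sigma_{xy}(\mathrm{d}s)}{\zeta+s},\qquad p_t(x,y)=\int e^{-ts}\sigma_{xy}(\mathrm{d}s).
\]
The first formula extends $G_\zeta(x,y)$ holomorphically to $\CC\setminus(-\infty,0]$, and the extension is continuous in $(\zeta,x,y)$.
\end{lemma}

\begin{proof}
Define an operator $R$ on $(\calF,\calE_1)$ by $\calE_1(Rf,g)=\int fg\dd m$. It is self-adjoint and injective, and $0\le R\le1$. Put $k_x=G_1(\cdot,x)$. By \eqref{eq:holder}, the map $x\mapsto k_x$ is norm continuous. Since $\calE_\lambda(f,g)=\calE_1\big((1+(\lambda-1)R)f,g\big)$, we have
\[
	G_\lambda(x,y)=\calE_1\big((1+(\lambda-1)R)^{-1}k_x,k_y\big).
\]
The claims about $G$ follow from the spectral theorem, with the spectral variable of $R$ written as $1/(1+s)$. Inverting the Laplace transform gives the formula for $p_t$.
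\end{proof}

On an interval, the next identity is the formula of Davies and Harrell \cite{DH}.

\begin{proposition}\label{prop:DH}
For all $x,y\in M$ and $\lambda>0$,
\begin{equation}\label{eq:DH}
	G_\lambda(x,y)=\sqrt{G_\lambda(x,x)G_\lambda(y,y)}\;e^{-d_\lambda(x,y)}.
\end{equation}
The functions $\lambda\mapsto d_\lambda(x,y)$ and $\Phi(\lambda)=-\log G_\lambda(x,y)$ extend to elements of $\calP$, and $\Phi'(\infty)=0$.
\end{proposition}

\begin{proof}
We fix $\lambda$ and write $G=G_\lambda$. The subspace $\{f\in\calF\colon f(w)=0\}$ has the reproducing kernel
\[
	G^w(u,v)=G(u,v)-G(u,w)G(w,v)/G(w,w).
\]
If $U$ is a component of $M\setminus\{w\}$, then multiplication by $\mathbf 1_U$ is an orthogonal projection of this subspace. Hence $G^w(u,v)=0$ whenever $w\in[u,v]$. In other words, the function
\[
	\theta(u,v)=G(u,v)\big/\sqrt{G(u,u)G(v,v)}
\]
satisfies $\theta(u,v)=\theta(u,w)\theta(w,v)$ for $w\in[u,v]$.

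Let $z,w\in[x,y]$ and $h=\rho(z,w)>0$. The number $1/G^w(z,z)$ is the minimum of $\calE_\lambda(f)$ subject to $f(z)=1$ and $f(w)=0$. By \eqref{eq:holder} it is at least $1/h$. Lemma \ref{lem:cutoff} and truncation provide a compactly supported $g\in\calF$ equal to $1$ on $[x,y]$. Let $\pi$ be the projection onto $[z,w]$. Testing with $f=g\,\rho(w,\pi(\cdot))/h$ shows that the minimum is at most $1/h+\calE_\lambda(g)$. Therefore, uniformly on $[x,y]$,
\[
	\theta(z,w)^2=1-\frac{G^w(z,z)}{G(z,z)}=1-\frac{h}{G(z,z)}+O(h^2).
\]
By continuity, $\theta(z,w)>0$ for small $h$. We multiply these relations along a partition of $[x,y]$ and let its mesh tend to zero. This proves \eqref{eq:DH}.

By Lemma \ref{lem:spectral}, each $G_\zeta(z,z)$ is a Stieltjes function of $\zeta$, and it depends continuously on $z$. So $d_\zeta(x,y)$ and $\Phi$ belong to $\calP$. By \eqref{eq:min} and Lemma \ref{lem:cutoff}, the quantity $1/(\lambda G_\lambda(z,z))$ decreases, as $\lambda\to\infty$, to a limit not exceeding $m(\{z\})$. This limit vanishes for all but countably many $z\in[x,y]$. Thus $d'_\lambda\le d_\lambda/\lambda\to0$, and $\Phi'(\infty)=0$ follows from \eqref{eq:logg}.
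\end{proof}

\section{Asymptotic behavior of the heat kernel}\label{sec:asym}

In this section $M$ is a real tree, and nothing further is assumed about $m$. Fix $x,y\in M$ and put
\[
	\Theta(\zeta)=\Phi(\zeta)+\log\zeta,\qquad\text{where}\quad e^{-\Phi(\zeta)}=G_\zeta(x,y).
\]
The additional logarithm lets us cover all times by one formula. By Proposition \ref{prop:DH}, we have $\Theta\in\calP$, and $\Theta'$ decreases strictly from $\infty$ to $0$ on $(0,\infty)$. Given $t>0$, we define $\lambda$, $\Lambda$ and $Q_t(x,y)$ by
\begin{equation}\label{eq:Q}
	\Theta'(\lambda)=t,\qquad \Lambda=-\lambda^2\Theta''(\lambda)=1-\lambda^2\Phi''(\lambda)\ge1,\qquad
	Q_t(x,y)=\frac{\lambda}{\sqrt\Lambda}\,e^{\lambda t}G_\lambda(x,y).
\end{equation}
Let $\Gamma$ be the contour formed by the rays $\arg\zeta=\pm2\pi/3$, oriented upwards. We first bound the real part of the exponent on $\Gamma$.

\begin{lemma}\label{lem:sector}
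Let $\epsilon=\Lambda^{-1/2}$ and $h(\zeta)=\Theta(\lambda)+\lambda t\epsilon\zeta-\Theta(\lambda+\lambda\epsilon\zeta)$. There is $\kappa\in[0,1]$ such that for all $\zeta\in\Gamma$,
\[
	\Re h(\zeta)\le-\frac{|\zeta|^2}{4(1+|\zeta|)},\qquad
	\big|h(\zeta)-\tfrac12\zeta^2\big|\le\epsilon|\zeta|^3,\qquad
	\big|h(\zeta)-\tfrac12\zeta^2+\tfrac12\epsilon\kappa\zeta^3\big|\le\epsilon^2|\zeta|^4.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the measure representing $\Theta$ in \eqref{eq:pick}. Then
\[
	\Theta(\lambda)+v\Theta'(\lambda)-\Theta(\lambda+v)=\int\frac{v^2\,\xi(\mathrm{d}s)}{(\lambda+s)^2(\lambda+s+v)},
	\qquad
	\Lambda=\int\frac{2\lambda^2\,\xi(\mathrm{d}s)}{(\lambda+s)^3}.
\]
Let $\eta$ be the image of the probability measure $2\lambda^2\Lambda^{-1}(\lambda+s)^{-3}\xi(\mathrm{d}s)$ under the map $s\mapsto\lambda/(\lambda+s)$. With $v=\lambda\epsilon\zeta$ we obtain
\[
	h(\zeta)=\frac12\int_{(0,1]}\frac{\zeta^2}{1+\epsilon u\zeta}\,\eta(\mathrm{d}u).
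\]
By symmetry we may assume that $\arg\zeta=2\pi/3$. Then $\arg(1+\epsilon u\zeta)\in[0,2\pi/3]$, so the argument of the integrand lies in $[2\pi/3,4\pi/3]$. Its real part is therefore at most minus one half of its modulus. Moreover,
\[
	\sqrt3/2\le|1+\epsilon u\zeta|\le1+|\zeta|.
\]
This gives the first inequality. The other two follow, with $\kappa=\int u\,\eta(\mathrm{d}u)$, from the identities $\frac1{1+a}=1-\frac a{1+a}=1-a+\frac{a^2}{1+a}$.
\end{proof}

\begin{theorem}\label{thm:asym}
There is an absolute constant $C_0$ such that on every measured real tree, for all $x,y\in M$ and $t>0$,
\[
	\bigg|\frac{\sqrt{2\pi}\,p_t(x,y)}{Q_t(x,y)}-1\bigg|\le\frac{C_0}{\Lambda}.
\]
In particular, $p_t(x,y)\le(1+C_0)Q_t(x,y)$.
\end{theorem}

\begin{proof}
For $s\ge0$ the residue theorem gives
\[
	e^{-ts}=\frac1{2\pi i}\int_{\lambda+\Gamma}\frac{e^{tz}}{z+s}\dd z.
\]
On this contour $|z+s|\ge\frac{\sqrt3}2(\lambda+s)$, and $e^{tz}$ decays exponentially. So we may integrate with respect to $\sigma_{xy}$ and use Fubini's theorem. We have $G_z(x,y)=ze^{-\Theta(z)}$ on the whole slit plane, by analytic continuation. The substitution $z=\lambda+\lambda\epsilon\zeta$ now leads to
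\begin{equation}\label{eq:inversion}
	p_t(x,y)=\frac1{2\pi i}\int_{\lambda+\Gamma}ze^{tz-\Theta(z)}\dd z
	=Q_t(x,y)\cdot\frac1{2\pi i}\int_\Gamma(1+\epsilon\zeta)e^{h(\zeta)}\dd\zeta.
\end{equation}

Put $\omega(\zeta)=|\zeta|^2/(4+4|\zeta|)$. On $\Gamma$, the real parts of both $h(\zeta)$ and $\zeta^2/2$ are at most $-\omega(\zeta)$. By Taylor's formula,
\[
	\big|e^{h}-e^{\zeta^2/2}\big(1+h-\tfrac12\zeta^2\big)\big|\le\big|h-\tfrac12\zeta^2\big|^2e^{-\omega}.
\]
Since $\epsilon\le1$, Lemma \ref{lem:sector} yields
\[
	\Big|(1+\epsilon\zeta)e^{h(\zeta)}-\big(1+\epsilon\zeta-\tfrac12\epsilon\kappa\zeta^3\big)e^{\zeta^2/2}\Big|
	\le C\epsilon^2(1+|\zeta|)^7e^{-\omega(\zeta)}
\]
with an absolute constant $C$. The right-hand side is integrable over $\Gamma$.

In the integral of $(1+\epsilon\zeta-\frac12\epsilon\kappa\zeta^3)e^{\zeta^2/2}$ we may replace $\Gamma$ by the imaginary axis, because $\Re\zeta^2\le-|\zeta|^2/2$ between the two contours. The odd terms then vanish, and the integral equals $i\sqrt{2\pi}$. Hence the last factor in \eqref{eq:inversion} is $(2\pi)^{-1/2}+O(\epsilon^2)$, as claimed.
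\end{proof}

\section{Estimates on the heat kernel}\label{sec:est}

Until Section \ref{sec:sharp} we work on an arbitrary sub-Gaussian space. Fix $x\ne y$. We divide the metric by $\rho(x,y)$, time by $\rho(x,y)^\beta$, and the measure by $V(x,\rho(x,y))$. This changes neither the constants in \eqref{eq:HK}, \eqref{eq:doubling} and \eqref{eq:harnack}, nor the assertions of Theorem \ref{thm:B}. So in the proofs we assume that
\[
	\rho(x,y)=1,\qquad V(x,1)=1.
\]
Then $N=t^{-\gamma}$ with $\gamma=1/(\beta-1)$. As before, $\Phi(\lambda)=-\log G_\lambda(x,y)$. We denote by $T_\lambda$ a random variable with the density
\[
	f_\lambda(t)=e^{\Phi(\lambda)-\lambda t}p_t(x,y).
\]
Its mean is $\Phi'(\lambda)$, and its variance is $-\Phi''(\lambda)>0$. We begin by locating the saddle point.

\begin{lemma}\label{lem:saddle}
There are $\lambda_0,\delta>0$ such that $\Phi'(\lambda)\approx\lambda^{1/\beta-1}$ for $\lambda\ge\lambda_0$, and each $t\le\delta$ equals $\Phi'(\lambda)$ for a unique $\lambda\ge\lambda_0$. For this $\lambda$,
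\begin{equation}\label{eq:saddle}
	N\approx\lambda t\approx\lambda^{1/\beta},\qquad
	\frac{p_t(x,y)}{S_t(x,y)}\approx\lambda^{\frac1{2\beta}-1}f_\lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:HK} and \eqref{eq:doubling}, we have $p_t(x,y)\le C\exp(-ct^{-\gamma})$ for all $t$, and $p_t(x,y)\ge c\exp(-Ct^{-\gamma})$ for $t\le1$. Let $\lambda\ge1$. Since $\frac12\lambda t+ct^{-\gamma}\gtrsim\lambda^{1/\beta}$, the first bound gives $\Phi(\lambda)\ge c\lambda^{1/\beta}-C$. Integrating the second one over $\frac12\lambda^{1/\beta-1}\le t\le\lambda^{1/\beta-1}$ gives $\Phi(\lambda)\le C\lambda^{1/\beta}$. Thus $\Phi(\lambda)\approx\lambda^{1/\beta}$ for large $\lambda$. By concavity,
\[
	\frac{\Phi(K\lambda)-\Phi(\lambda)}{(K-1)\lambda}\le\Phi'(\lambda)\le\frac{\Phi(\lambda)-\Phi(\lambda/2)}{\lambda/2}.
\]
Taking for $K$ a large constant, we obtain $\Phi'(\lambda)\approx\lambda^{1/\beta-1}$. The function $\Phi'$ is continuous and strictly decreasing, and the infimum in the definition of $S_t(x,y)$ is attained where $\Phi'(\lambda)=t$. The remaining assertions follow.
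\end{proof}

The next lemma shows that $T_\lambda$ contains a sum of about $\lambda^{1/\beta}$ independent terms of size $1/\lambda$. Let $U_1,U_2,\ldots$ be independent random variables with density proportional to $e^{-u}\mathbf 1_{[1,2]}(u)$.

\begin{lemma}\label{lem:bernoulli}
Let $\lambda\ge4^\beta$, $n=\lfloor\lambda^{1/\beta}\rfloor-2$, and $a=c_H(e^{-1}-e^{-2})$. Then $T_\lambda$ has the same law as
\[
	Y+\lambda^{-1}(U_1+\dots+U_B),
\]
where the pair $(Y,B)$ is independent of the sequence $(U_i)$, and $B$ is binomial with parameters $n$ and $a$.
\end{lemma}

\begin{proof}
Let $r=\lambda^{-1/\beta}$, and let $\tau_j$ be the exit time from $B(x,jr)$. For $1\le j\le n$ and $\rho(x,z)\le(j-1)r$ put
\[
	K_j(z;\mathrm{d}w,\mathrm{d}s)=e^{-\lambda s}\,\PP_z(X_{\tau_j}\in\mathrm{d}w,\ \tau_j\in\mathrm{d}s).
\]
The paths are continuous, so $\rho(x,X_{\tau_j})=jr$, and $y$ is at a positive distance from $B(x,nr)$. By the strong Markov property, the measure $e^{-\lambda t}p_t(x,y)\dd t$ is the image, under the map $t=s_1+\dots+s_{n+1}$, of
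\begin{equation}\label{eq:chain}
	K_1(x;\mathrm{d}z_1,\mathrm{d}s_1)\cdots K_n(z_{n-1};\mathrm{d}z_n,\mathrm{d}s_n)\,
	e^{-\lambda s_{n+1}}p_{s_{n+1}}(z_n,y)\dd s_{n+1}.
\end{equation}

For a bounded Borel function $g\ge0$ on $M\times\RR$, the function $(s,v)\mapsto\EE_v\,g(X_{\tau_j},\tau_j-s)$ is caloric in $\RR\times B(z,r)$. Hence, by \eqref{eq:harnack},
\[
	\EE_z\,g(X_{\tau_j},\tau_j)\ge c_H\,\EE_z\,g(X_{\tau_j},\tau_j+u/\lambda),\qquad 1\le u\le2.
\]
We replace $g(w,s)$ by $e^{-\lambda s}g(w,s)\mathbf 1_{s\ge0}$ and integrate over $u\in[1,2]$. The result is $K_j\ge aK_j*\nu$, where $\nu$ is the law of $U_1/\lambda$ and the convolution acts on the time variable. So
\[
	K_j=aK_j*\nu+(1-a)L_j,
\]
where $L_j$ is a nonnegative kernel. The kernels $K_j$, $K_j*\nu$ and $L_j$ have the same marginal in the space variable.

We insert this decomposition into \eqref{eq:chain} and expand the product. The total mass of a product of the form \eqref{eq:chain} depends only on the space marginals. Therefore a term containing $k$ factors $aK_j*\nu$ has mass $a^k(1-a)^{n-k}G_\lambda(x,y)$. Its image is the convolution of $\nu^{*k}$ with a positive measure. Dividing by $G_\lambda(x,y)$ completes the proof.
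\end{proof}

Let $u_k$ denote the density of $U_1+\dots+U_k$. It is continuous for $k\ge2$. The local limit theorem for bounded densities \cite[Section XV.5]{Fe} gives, for each $L>0$,
\begin{equation}\label{eq:llt}
	\sup u_k\le\frac{C}{\sqrt k}\quad(k\ge1),\qquad
	u_k(v)\ge\frac{c_L}{\sqrt k}\quad\big(|v-k\,\EE U_1|\le L\sqrt k,\ k\ge k_L\big).
\end{equation}

\subsection{Estimates from above}

\begin{theorem}\label{thm:upper}
On a sub-Gaussian space there are $\delta,C>0$ such that $p_t(x,y)\le CS_t(x,y)$ whenever $t\le\delta\rho(x,y)^\beta$.
\end{theorem}

\begin{proof}
Let $\lambda\ge4^\beta$. The function $(s,z)\mapsto p_s(z,y)$, extended by zero to $s\le0$, is caloric in $\RR\times B(x,\lambda^{-1/\beta})$. By \eqref{eq:harnack}, Lemma \ref{lem:bernoulli} and \eqref{eq:llt}, for every $t>0$,
\[
	f_\lambda(t)\lesssim\lambda\,\PP\big(t+1/\lambda\le T_\lambda\le t+2/\lambda\big)\lesssim\lambda\,\EE(1+B)^{-1/2}.
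\]
Since $\EE(1+B)^{-1}\le1/(a(n+1))$, we arrive at
\begin{equation}\label{eq:sup}
	\sup_{t>0}f_\lambda(t)\lesssim\lambda^{1-\frac1{2\beta}}.
\end{equation}
It remains to apply \eqref{eq:saddle}.
\end{proof}

A probability density bounded by $b$ has variance at least $1/(12b^2)$. Thus \eqref{eq:sup} also shows that
\begin{equation}\label{eq:varlow}
	-\Phi''(\lambda)\gtrsim\lambda^{1/\beta-2},\qquad\lambda\ge4^\beta.
\end{equation}

\subsection{Estimates from below}
The lower bound holds wherever \eqref{eq:varlow} can be reversed.

\begin{proposition}\label{prop:lower}
For each $A>0$ there are $\lambda_A,c_A>0$ with the following property. If $\lambda\ge\lambda_A$ and $-\Phi''(\lambda)\le A\lambda^{1/\beta-2}$, then $p_t(x,y)\ge c_AS_t(x,y)$ for $t=\Phi'(\lambda)$.
\end{proposition}

\begin{proof}
We realize $T_\lambda$ as in Lemma \ref{lem:bernoulli} and put $W=\EE(T_\lambda\mid Y,B)=Y+\lambda^{-1}B\,\EE U_1$. Then $\EE W=t$ and $\Var W\le\Var T_\lambda$. By Chebyshev's inequality, for large $\lambda$ the event
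\[
	\Omega=\big\{\lambda|W-t|\le2\sqrt A\,\lambda^{\frac1{2\beta}}\big\}\cap\{B\ge an/2\}
\]
has probability at least $1/2$, and $an/2\ge2$. We have
\[
	f_\lambda(s)\ge\lambda\,\EE\big(u_B(\lambda(s-Y));\Omega\big)
\]
for almost all $s$. Both sides are continuous in $s$, so the inequality holds for $s=t$. On $\Omega$,
\[
	|\lambda(t-Y)-B\,\EE U_1|=\lambda|t-W|\le L\sqrt B,
\]
where $L$ depends only on $A$ and $a$. Now \eqref{eq:llt} gives $f_\lambda(t)\ge\frac12c_L\lambda/\sqrt n$ for large $\lambda$, and \eqref{eq:saddle} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:proportion}
On a sub-Gaussian space there are $\delta,C>0$ such that for all $x\neq y$ and $s\le\delta\rho(x,y)^\beta$, the set
\[
	\big\{t\in[s/C,s]\colon p_t(x,y)\ge C^{-1}S_t(x,y)\big\}
\]
has Lebesgue measure at least $s/C$.
\end{theorem}

\begin{proof}
Let $\Phi'(\mu)=s$. By Lemma \ref{lem:saddle}, the number $\mu$ is large when $\delta$ is small, and
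\[
	\int_\mu^{2\mu}-\Phi''(\lambda)\dd\lambda\le s\approx\mu^{1/\beta-1}.
\]
Hence there are a constant $A$ and a set $E\subset[\mu,2\mu]$ of measure at least $\mu/2$ on which $-\Phi''(\lambda)\le A\lambda^{1/\beta-2}$. By Proposition \ref{prop:lower}, the lower bound holds for all $t\in\Phi'(E)$. This set is contained in $[\Phi'(2\mu),s]$, and $\Phi'(2\mu)\approx s$. By \eqref{eq:varlow}, its measure is $\int_E-\Phi''\gtrsim\mu^{1/\beta-1}\approx s$.
\end{proof}

\begin{theorem}\label{thm:criterion}
A sub-Gaussian space satisfies \eqref{eq:var} for some $A$ if and only if there are $\delta',c>0$ such that $p_t(x,y)\ge cS_t(x,y)$ for all $x\ne y$ and $t\le\delta'\rho(x,y)^\beta$.
\end{theorem}

\begin{proof}
Sufficiency of \eqref{eq:var} follows from Proposition \ref{prop:lower} and Lemma \ref{lem:saddle}.

Conversely, assume the lower bound. Let $\lambda$ be large, and put $t_0=\Phi'(\lambda)$ and $\sigma=t_0^{1+\gamma/2}\approx\lambda^{\frac1{2\beta}-1}$. The function
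\[
	J(t)=\sup_{\mu>0}\big(\Phi(\mu)-\mu t\big)-\big(\Phi(\lambda)-\lambda t\big)
\]
is convex and nonnegative, and $J(t_0)=0$. Our assumption says that $f_\lambda(t)\ge c\,t^{-1-\gamma/2}e^{-J(t)}$ for $t\le\delta'$. In particular, $f_\lambda\gtrsim\sigma^{-1}e^{-J}$ on $[t_0/2,2t_0]$.

Suppose that $L\sigma\le t_0/2$ and $J(t_0\pm L\sigma)<1$ for one of the signs. Then $J<1$ on an interval of length $L\sigma$ inside $[t_0/2,2t_0]$, so $1=\int f_\lambda\gtrsim L$. Since $\sigma/t_0\to0$ as $\lambda\to\infty$, there is a constant $L$ such that $J(t_0\pm L\sigma)\ge1$ for all large $\lambda$. By convexity,
\[
	J(t)\ge\frac{|t-t_0|}{L\sigma}-1,\qquad t>0.
\]

Let $h=\pm1/(L\sigma)$. Then $|h|<\lambda$ if $\lambda$ is large. For $t=\Phi'(\lambda-h)$ the supremum in $J(t)$ is attained at $\mu=\lambda-h$, and therefore
\[
	\log\EE\,e^{h(T_\lambda-t_0)}=\Phi(\lambda)-\Phi(\lambda-h)-ht_0=h(t-t_0)-J(t)\le1.
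\]
As $v^2\le e^v+e^{-v}$, we obtain $-\Phi''(\lambda)=\Var T_\lambda\le2eL^2\sigma^2\lesssim\lambda^{1/\beta-2}$. Neither the constants nor the threshold for $\lambda$ depend on $x$ and $y$, so this is \eqref{eq:var}.
\end{proof}

\subsection{Sharp two-sided estimates}\label{sec:sharp}
We return to real trees and to the notation \eqref{eq:Q}. The upper bound $p_t\lesssim Q_t$ is contained in Theorem \ref{thm:asym}. For the lower bound it is enough to control the resolvent at one point and on one scale.

\begin{proposition}\label{prop:treelower}
For each $a>0$ there is $c_a>0$, depending only on $a$, such that on every measured real tree the inequality $-\lambda G_\lambda'(x,x)\ge aG_\lambda(x,x)$, with $\lambda$ given by \eqref{eq:Q}, implies $p_t(x,y)\ge c_aQ_t(x,y)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:asym} we may assume that $\Lambda\le2C_0$. Define $T_\lambda$ and $f_\lambda$ as at the beginning of this section. By \eqref{eq:DH}, the function $G_\zeta(x,y)$ is the product of the Stieltjes function $g(\zeta)=G_\zeta(x,x)^{1/2}$ and a function $e^{-\Psi(\zeta)}$ with $\Psi\in\calP$. Hence $T_\lambda$ has the law of a sum $Z+Y$ of independent nonnegative variables, where $Z$ is a mixture of exponential laws with rates in $[\lambda,\infty]$.

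By assumption, $\lambda\,\EE Z=-\lambda(\log g)'(\lambda)\ge a/2$. So the rates in $[\lambda,4\lambda/a]$ have total weight at least $a/4$. It follows that
\begin{equation}\label{eq:conv}
	f_\lambda(s)\ge\frac{a\lambda}4\,\EE\big(e^{-4\lambda(s-Y)/a};\,Y<s\big)
\end{equation}
for almost all $s$. The left-hand side is continuous and the right-hand side is left-continuous, so we may take $s=t$.

Now $\EE T_\lambda=t-1/\lambda$ and $0\le\EE Z\le1/\lambda$. Thus
\[
	1\le\lambda(t-\EE Y)\le2,\qquad \lambda^2\Var Y\le\Lambda\le2C_0.
\]
Cantelli's inequality gives $\PP(Y<t)\ge1/(1+2C_0)$. Chebyshev's inequality gives $\PP(Y<t-K/\lambda)\le2C_0/(K-2)^2$ for $K>2$. Taking for $K$ a large absolute constant, we deduce from \eqref{eq:conv} that $f_\lambda(t)\ge c_a\lambda$. Since $\Lambda\ge1$, the proposition follows.
\end{proof}

For a doubling measure we set $r_z(\mu)=\inf\{r>0\colon\mu\,r\,V(z,r)\ge1\}$, so that
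\begin{equation}\label{eq:rz}
	\mu\,r_z(\mu)\,V(z,r_z(\mu))\approx1.
\end{equation}
We can now prove the main result on trees.

\begin{theorem}\label{thm:tree}
Let $M$ be a real tree with a doubling measure $m$. Let $x,y\in M$ and $0<t<m(M)\diam M$. Put $I=I_t(x,y)$ and $r_z=r_z\big((1+I)/t\big)$. Then $\Lambda\approx\lambda t\approx1+I$, and
\[
	p_t(x,y)\approx\frac{e^{-I}}{\sqrt{(1+I)\,V(x,r_x)\,V(y,r_y)}}.
\]
The implicit constants depend only on the doubling constant.
\end{theorem}

\begin{proof}
Fix $z\in M$ and write $\phi(\mu)=1/G_\mu(z,z)$. We use \eqref{eq:min}, together with \eqref{eq:sobolev} and Lemma \ref{lem:cutoff} for $r=r_z(\mu)$. This gives
\begin{equation}\label{eq:diag}
	G_\mu(z,z)\approx r_z(\mu).
\end{equation}
Let $\mu>1/(m(M)\diam M)$, so that $r_z(\mu)\le\diam M$. By \eqref{eq:doubling}, \eqref{eq:rz} and \eqref{eq:diag},
\begin{equation}\label{eq:scaling}
	K^{\frac1{1+\nu_2}}\lesssim\frac{\phi(K\mu)}{\phi(\mu)}\lesssim K^{\frac1{1+\nu_1}},\qquad K\ge1.
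\end{equation}

The function $\phi$ is positive and $\phi'$ is completely monotone. Concavity and the lower bound in \eqref{eq:scaling}, with a large constant $K$, give
\[
	\phi(\mu)\ge\mu\phi'(\mu)\ge\frac{\phi(K\mu)-\phi(\mu)}{K}\gtrsim\phi(\mu).
\]
By the upper bound in \eqref{eq:scaling}, we have $\phi'(K\mu)\le\phi(K\mu)/(K\mu)\le\frac12\phi'(\mu)$ for a possibly larger constant $K$. Convexity of $\phi'$ then yields $-\mu\phi''(\mu)\ge\phi'(\mu)/(2K)$. Finally,
\[
	\phi(\mu)\ge\phi(\mu)-\mu\phi'(\mu)\ge\int_0^\mu-v\phi''(v)\dd v\ge-\tfrac12\mu^2\phi''(\mu).
\]
Thus $\mu\phi'$, $-\mu^2\phi''$ and $\phi-\mu\phi'$ are all comparable to $\phi$.

Since $\lambda\ge1/t$, we may take $\mu=\lambda$. For $z=x$ we see that Proposition \ref{prop:treelower} applies, so $p_t(x,y)\approx Q_t(x,y)$. Integrating over $z\in[x,y]$ and writing $d_\lambda=d_\lambda(x,y)$, we obtain
\begin{equation}\label{eq:dcomp}
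	\lambda d_\lambda'\approx-\lambda^2d_\lambda''\approx d_\lambda-\lambda d'_\lambda\approx d_\lambda.
\end{equation}

It remains to simplify $Q_t(x,y)$. By \eqref{eq:DH}, \eqref{eq:logg} and \eqref{eq:Q},
\begin{equation}\label{eq:shift}
	1\le\lambda t-\lambda d_\lambda'\le2,\qquad 1\le\Lambda+\lambda^2d''_\lambda\le3.
\end{equation}
For every $\mu>0$, concavity gives $d_\mu-\mu t\le d_\lambda-\lambda t+(\lambda-\mu)(t-d'_\lambda)$. Hence
\[
	0\le I-(d_\lambda-\lambda t)\le2.
\]
Also $I\ge0$. Together with \eqref{eq:dcomp} and \eqref{eq:shift}, this shows that
\begin{equation}\label{eq:all}
	1+I\approx1+d_\lambda\approx\lambda t\approx\Lambda.
\end{equation}
Consequently, by \eqref{eq:DH},
\[
	Q_t(x,y)\approx\sqrt{\lambda G_\lambda(x,x)\cdot\lambda G_\lambda(y,y)}\;(1+I)^{-1/2}e^{-I}.
\]
By \eqref{eq:logg} and \eqref{eq:all}, we may replace $\lambda$ under the square root by $\mu=(1+I)/t$. Since $\mu G_\mu(z,z)\approx1/V(z,r_z)$ by \eqref{eq:rz} and \eqref{eq:diag}, the proof is complete.
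\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\mu\gtrsim(\diam M)^{-\beta}$ we have $r_z(\mu)\approx\mu^{-1/\beta}$, so by \eqref{eq:diag},
\begin{equation}\label{eq:dreg}
	d_\mu(x,y)\approx\rho(x,y)\mu^{1/\beta}.
\end{equation}
Now \eqref{eq:all} reads $\lambda t\approx1+\rho(x,y)\lambda^{1/\beta}$, which gives $1+I\approx\lambda t\approx1+N$. Hence $V(z,r_z)\approx(t/(1+N))^{\alpha/\beta}$, and the assertion follows from Theorem \ref{thm:tree}.
\end{proof}

If the tree in Theorem \ref{thm:A} is unbounded, then \eqref{eq:DH}, \eqref{eq:logg} and \eqref{eq:dcomp} give
\[
	\lambda^2\,\partial_\lambda^2\log G_\lambda(x,y)\lesssim1+d_\lambda(x,y),\qquad\lambda>0.
\]
In view of \eqref{eq:dreg}, such a tree satisfies \eqref{eq:var}.

\section{Applications}\label{sec:appl}

\subsection{The Vicsek set}
Let $M$ be the attractor of the five homotheties of ratio $1/3$ which fix the center and the corners of a square. We equip it with the self-similar probability measure and with the geodesic metric in which the corners are at distance $1$ from the center. It is a compact real tree to which Theorem \ref{thm:A} applies, with
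\[
	\alpha=\log5/\log3,\qquad\beta=\log15/\log3.
\]
Here the exponent can be expressed in terms of distance and time alone.

\begin{theorem}\label{thm:vicsek}
There is a continuous function $F\colon(0,\infty)\to(0,\infty)$ with $F(5s)=F(s)$ such that on the Vicsek set, for all $x\ne y$ and $0<t\le1$,
\[
	p_t(x,y)\approx t^{-\alpha/\beta}(1+N)^{\frac\alpha\beta-\frac12}\exp\Big\{-N F\Big(\frac t{\rho(x,y)}\Big)\Big\}.
\]
\end{theorem}

\begin{proof}
An \emph{$n$-cell} is an image of $M$ under a composition of $n$ of the homotheties. An \emph{$n$-arm} is an arc from the center of an $n$-cell to one of its corners. It has length $3^{-n}$ and consists of three $(n+1)$-arms. We call an $n$-arm \emph{inner} if its corner belongs to a second $n$-cell. For an arm $e$ we write $d_\lambda(e)$ for the value of $d_\lambda$ at its endpoints. Let $M_2$ consist of two copies of $M$ glued at a corner. Let $D(\mu)$ be the value of $d_\mu$, computed in $M_2$, between that corner and the center of one copy.

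We claim that every inner $n$-arm $e$ of $M$ or of $M_2$ satisfies
\begin{equation}\label{eq:arm}
	|d_\lambda(e)-D(\mu)|\lesssim1/\mu,\qquad\text{if}\quad\mu=15^{-n}\lambda\ge1.
\end{equation}
Let $M'$ be the union of the two $n$-cells which contain the corner of $e$. By scaling, the value of $d_\lambda(e)$ computed in the tree $M'$ is $D(\mu)$. Let $W$ be the set of the six remaining corners of the two cells. The resolvent kernel $G^W_\lambda$ of the process killed on $W$ takes the same values on $e$ in $M'$ and in the ambient tree. In each of the two trees, the strong Markov property, \eqref{eq:DH} and \eqref{eq:dreg} give, for $z\in e$,
\[
	0\le1-\frac{G^W_\lambda(z,z)}{G_\lambda(z,z)}\le\sum_{w\in W}\frac{G_\lambda(z,w)^2}{G_\lambda(z,z)G_\lambda(w,w)}
	=\sum_{w\in W}e^{-2d_\lambda(z,w)}\le6\exp\big(-c\mu^{1/\beta}\big),
\]
because $\rho(z,w)\ge3^{-n}$. As $d_\lambda(e)\approx D(\mu)\approx\mu^{1/\beta}$, this proves \eqref{eq:arm}.

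The arm defining $D$ consists of three inner $1$-arms of $M_2$. Hence $|D(15\mu)-3D(\mu)|\lesssim1/\mu$ for $\mu\ge1$. It follows that the limit
\[
	k(\mu)=\lim_{j\to\infty}3^{-j}D(15^j\mu)
\]
exists for all $\mu>0$. It satisfies $k(15\mu)=3k(\mu)$ and $k(\mu)\approx\mu^{1/\beta}$, and $|D(\mu)-k(\mu)|\lesssim1/\mu$ for $\mu\ge1$. We use \eqref{eq:arm} when $\mu\ge1$, and \eqref{eq:dreg} when $\mu<1$. For $\lambda\ge1$ and each inner $n$-arm $e$ we obtain
\begin{equation}\label{eq:arm2}
	|d_\lambda(e)-3^{-n}k(\lambda)|\lesssim\min\{\mu^{1/\beta},\mu^{-1}\},\qquad\mu=15^{-n}\lambda.
\end{equation}

If a cell contains neither $x$ nor $y$ and meets $[x,y]$ in more than one point, then the arc crosses it along two full arms. So the open arc from $x$ to $y$ is the union of the maximal arms contained in it. These arms are inner, and their interiors are disjoint. A maximal $n$-arm lies in one of the at most four $(n-1)$-cells containing $x$ or $y$. Hence there are at most $24$ of them for each $n$. Summing \eqref{eq:arm2}, we get
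\[
	|d_\lambda(x,y)-\rho(x,y)k(\lambda)|\lesssim1,\qquad\lambda\ge1.
\]
The same bound holds for $\lambda<1$, since then both terms are bounded.

Therefore $I_t(x,y)=\rho\,k^*(t/\rho)+O(1)$, where $\rho=\rho(x,y)$ and $k^*(s)=\sup_{\mu>0}(k(\mu)-\mu s)$. The function $k^*$ is positive, finite and convex, and $k^*(s/5)=3k^*(s)$. So $F(s)=s^{1/\alpha}k^*(s)$ satisfies $F(5s)=F(s)$, and $\rho\,k^*(t/\rho)=NF(t/\rho)$. It remains to apply Theorem \ref{thm:A}.
\end{proof}

\subsection{A space with loops}
When two routes join $x$ to $y$, the resolvent may pass abruptly from one to the other as $\lambda$ varies. This is incompatible with \eqref{eq:var}.

\begin{theorem}\label{thm:loops}
There is a metric graph which is a sub-Gaussian space with $\beta=2$ and on which \eqref{eq:var} fails for every $A$. On this space, for every $\delta'>0$,
\[
	\inf\big\{p_t(x,y)/S_t(x,y)\colon x\ne y,\ t\le\delta'\rho(x,y)^2\big\}=0.
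\]
\end{theorem}

\begin{proof}
Let $w_2$ be the function of period $2$ equal to $1$ on $[0,1)$ and to $4$ on $[1,2)$. For $\lambda>0$, the transfer matrix of the equation $\psi_{zz}=\lambda w_2\psi$ over one period has positive entries and determinant one. Its larger eigenvalue is $e^{2k_2(\lambda)}$, where
\[
	\cosh2k_2(\lambda)=\cosh\sqrt\lambda\,\cosh2\sqrt\lambda+\tfrac54\sinh\sqrt\lambda\,\sinh2\sqrt\lambda.
\]
The smooth function $k_2(\lambda)/\sqrt\lambda$ tends to $\sqrt{5/2}$ at zero and to $3/2$ at infinity. We choose $\lambda_*$ at which its derivative is nonzero, and denote by $b$ its value there. Put $w_1=b^2$ and $k_1(\lambda)=b\sqrt\lambda$. The graphs of $k_1$ and $k_2$ cross transversally at $\lambda_*$, so $\min\{k_1,k_2\}$ is not differentiable at that point.

Let $M$ have vertices $x_1,x_2,\ldots$, where $x_j$ and $x_{j+1}$ are joined by two edges of length $2j$. The measure $m$ has density $w_1$ on the first edge and $w_2$ on the second one. The energy is $\int|\nabla f|^2\dd z$. Every sphere has at most six points, so $V(x,r)\approx r$. For $z\in B(x,r)$ we have
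\[
	|f(z)-f(x)|^2\le r\int_{B(x,r)}|\nabla f|^2,
\]
which gives the scale invariant Poincar\'e inequality. The intrinsic metric is comparable to $\rho$. By Sturm's theorem \cite{St}, doubling and the Poincar\'e inequality imply two-sided Gaussian bounds for a jointly continuous heat kernel. So $M$ is a sub-Gaussian space with $\beta=2$.

Fix $\lambda>0$. The inverse of the matrix $\big(G_\lambda(u,v)\big)_{u,v\in\{x_j,x_{j+1}\}}$ represents the minimum of $\calE_\lambda(f)$ as a quadratic form in the values $f(x_j)$ and $f(x_{j+1})$. Its eigenvalues are bounded below by \eqref{eq:sobolev}, which remains valid on $M$, and above by testing with tent functions. Both bounds are uniform in $j$. Only the two edges from $x_j$ to $x_{j+1}$ contribute to the off-diagonal entry, which equals
\[
	-\frac1{\psi_1(2j)}-\frac1{\psi_2(2j)}.
\]
Here $\psi_i$ solves $\psi_{zz}=\lambda w_i\psi$ with $\psi(0)=0$ and $\psi_z(0)=1$. Hence $G_\lambda(x_j,x_{j+1})$ is comparable to $1/\psi_1(2j)+1/\psi_2(2j)$, uniformly in $j$. By the Perron--Frobenius theorem,
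\[
	\lim_{j\to\infty}-\frac1{2j}\log G_\lambda(x_j,x_{j+1})=\min\{k_1(\lambda),k_2(\lambda)\}.
\]

If \eqref{eq:var} held, then for large $j$ the functions under the limit would have uniformly bounded second derivatives near $\lambda_*$. Their limit would be differentiable at $\lambda_*$, which is a contradiction. The last assertion of the theorem follows from Theorem \ref{thm:criterion}.
\end{proof}

\end{document}
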